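# Certified computation without the Lipschitz condition: tight bounds and a log log threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouleakis, Tzamos and Zampetakis proved that a function of an unreliable dataset can be certified by verifying few records if it satisfies a weighted Lipschitz condition. We obtain their bound, up to an absolute constant, under a strictly weaker condition. This condition belongs to a hierarchy, and we determine the optimal number of verifications at every level. We also show that a function can be certified on all sub-datasets with poly(1/ε) verifications if and only if no sub-dataset has more than poly(1/ε) disjoint critical sets. The loss in this equivalence is quadratic, which is optimal. For monotone functions, a log log integral decides whether a bound on disjoint critical sets guarantees a cost independent of the dataset size.

## 1. Model and results

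Let $N$ be a set of $n$ records. For $A\subseteq N$, let $f(A)\ge0$ be the answer computed from the records in $A$. Call $f$ *monotone* if it is nondecreasing under inclusion. Put
$$d(x,y)=\frac{|x-y|}{\max(x,y)},\qquad \Delta(A,S)=d\big(f(A),f(A\setminus S)\big),$$
with $d(0,0)=0$. The function $d$ is a metric, since $d(x,y)=1-e^{-|\ln x-\ln y|}$. The condition $d(x,y)\le\varepsilon$ is the guarantee $x/y\in[1-\varepsilon,1/(1-\varepsilon)]$ of [GTZ].

A set $S\subseteq A$ is *$\varepsilon$-critical for $A$* if $\Delta(A,S)>\varepsilon$. A certification scheme must find an invalid record whenever the invalid records form a critical set. Thus an *$(\varepsilon,\delta)$-scheme for $A$* is a random set $R\subseteq A$ of records to verify such that
$$\Pr[R\cap S=\emptyset]\le\delta\quad\text{for every $\varepsilon$-critical }S.$$
This includes adaptive algorithms: let $R$ be the set verified when every answer is "valid". The cost is $\mathbb E|R|$, although our upper bounds hold for $|R|$ itself.

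Let $Q_f(\varepsilon)$ be the least cost for $\delta=1/3$, maximized over $A\subseteq N$. We assume $0<\varepsilon<1$ and $0<\delta\le1/3$.

A list of sets, with repetitions allowed, has *overlap at most $r$* if every record lies in at most $r$ of its members.

### Previous results

The main theorem of Gouleakis, Tzamos and Zampetakis [GTZ, Theorem 2] assumes nonnegative weights $w_i$, of total $W$, such that
$$|f(N)-f(N\setminus S)|\le\sum_{i\in S}w_i\quad\text{for all }S\subseteq N.\tag{1}$$
It gives a scheme for $N$ of cost $\frac{4W}{3\varepsilon f(N)}\log(1/\delta)$. To my knowledge, this remains the best general theorem of its kind. Later work establishes (1) for further functions, such as bounded low-degree polynomials [AB].

The paper [GTZ] also approximates the optimal cost by a linear program with one constraint per critical set. This is the fractional certificate program of query complexity [Aar, Tal, GSS]. The difficulty is to bound its value.

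For *exact* certification, Knop, Lovett, McGuire and Yuan [KLMY] bounded this value by a constant times the square of the number of disjoint critical sets, maximized over sub-datasets. That number is already $n$ for a sum, so their theorem gives no size-independent bound for approximating one. Related theorems produce controlling measures for subadditive set functions [KR, KM] and, qualitatively, for sequentially continuous functionals [Ple]. We assume neither property.

### New results

An *$(r,W)$-majorant* of $f$ is a function $g:2^N\to\mathbb R$ such that $g(\emptyset)=0$, $|f(N)-f(N\setminus S)|\le g(S)$ for all $S$, and
$$\sum_j|g(O\cup S_j)-g(O)|\le rW\tag{2}$$
for every $O\subseteq N$ and every list $(S_j)$ of overlap at most $r$.

**Theorem 1.** Let $r\ge1$ be an integer, let $f(N)>0$, and write $\Lambda=W/(\varepsilon f(N))$. All implied constants are absolute.

(a) If $f$ has an $(r,W)$-majorant, then $N$ has an $(\varepsilon,\delta)$-scheme of cost
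$$O\big(\Lambda^{1+1/r}\log(1/\delta)\big).$$

(b) For all $r,\varepsilon,\delta$ and $\Lambda\ge200$, some monotone $f$ with such a majorant requires cost $\Omega(\Lambda^{1+1/r}\log(1/\delta))$.

(c) For every $r$ and arbitrarily large $n$, some monotone $f:2^N\to[1,2]$ has an $(r,7)$-majorant, although any weights satisfying (1) have total at least $n^{1/(4r(r+1))}/(4r)$.

Condition (1) is the special case of an additive $g$, which satisfies (2) for every $r$. Taking $r=\lceil\log_2\Lambda\rceil$ when $\Lambda>1$ gives the $O(\Lambda\log(1/\delta))$ bound of [GTZ] under the weaker hypothesis. By (b), logarithmic overlap is necessary for that bound. By (c), their bound can be polynomial in $n$ when ours is independent of $n$.

The next theorem uses no majorant. Let $b_r(\varepsilon)$ be $1/r$ times the greatest length of a list of overlap at most $r$ whose members are all $\varepsilon$-critical for the same $A\subseteq N$. Write $b_f=b_1$ for the largest number of *disjoint* critical sets. Lemma 5 below gives the easy bound $Q_f(\varepsilon)\ge\frac23b_r(\varepsilon)$.

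**Theorem 2.**

(a) Let $f$ take values in any metric space, with $\Delta$ defined by that metric. For every $r\ge1$, every $A$ has an $(\varepsilon,\delta)$-scheme of cost at most $\lceil6000\,\Pi\ln(1/\delta)\rceil$, where
$$\Pi=\prod_{k\ge0}\max\{1,b_r(\varepsilon/3^{k+1})\}^{(r+1)^{-k}}.$$

(b) If $b_f(\varepsilon)\le C\varepsilon^{-a}$ for all $\varepsilon$, with $C\ge1$ and $a\ge0$, then $Q_f(\varepsilon)=O(81^aC^2\varepsilon^{-2a})$. Hence a class of functions has $Q_f\le\mathrm{poly}(1/\varepsilon)$ if and only if it has $b_f\le\mathrm{poly}(1/\varepsilon)$.

(c) The exponent $2a$ is optimal for every $a\ge1$. For each $\varepsilon_0\le1/8$, some monotone $f$ has $b_f(\varepsilon)\le7\varepsilon^{-a}$ for all $\varepsilon$, and $Q_f(\varepsilon_0)\ge(4\varepsilon_0)^{-2a}/3$.

For monotone functions we determine how fast $b_f$ may grow.

**Theorem 3.** Let $B:(0,1)\to[4,\infty)$ be nonincreasing, with $B(\gamma)\ge\gamma^{-2}$. Let $\mathcal M_B$ consist of all monotone $f$, on any number of records, with $b_f\le B$. Put
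$$I=\int_0^1\log_2\log_2B(\gamma)\,d\gamma .$$

(a) If $I<\infty$, then $\sup_{f\in\mathcal M_B}Q_f(\varepsilon)<\infty$ for every $\varepsilon$.

(b) If $I=\infty$, then $\sup_{f\in\mathcal M_B}Q_f(\varepsilon)=\infty$ for every $\varepsilon$.

(c) Every monotone $f$ on $n\ge2$ records satisfies
$$Q_f(\varepsilon)\le4\max\{1,b_f(\varepsilon/K)\}^2,\qquad K=\lceil\log_2\log_2(2n)\rceil .$$
The order of $K$ is optimal: $Q_f(1/2)$ is unbounded over monotone $f$ with $b_f(2/\log_2\log_2n)\le1$.

Disjoint critical sets can be counted in situations where no weights are apparent. Here is one application.

**Corollary 4.** Alice and Bob hold possibly overlapping sets $A_1,A_2\subseteq N$. Suppose that, for every $\varepsilon$, a randomized protocol with $C\varepsilon^{-a}$ bits estimates $f(A_1\cup A_2)$ within distance $\varepsilon$ with probability $2/3$, where $C\ge1$ and $a\ge0$. Then $Q_f(\varepsilon)=O_a(C^2\varepsilon^{-2a})$.

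Our upper bounds adapt an idea of [KLMY]: sample several critical sets and delete their overlap. The lower bounds all come from one construction based on Harris's correlation inequality.

## 2. Upper bounds

Call a random set $S$ *$\eta$-thin* if $\Pr[i\in S]\le\eta$ for every record $i$. We begin with the standard duality.

**Lemma 5.** Fix $A$, $\varepsilon$ and $\eta>0$.

(i) If some $\eta$-thin random set is always $\varepsilon$-critical for $A$, then every $(\varepsilon,1/3)$-scheme for $A$ costs at least $2/(3\eta)$.

(ii) Otherwise, $A$ has an $(\varepsilon,\delta)$-scheme with at most $\lceil\eta^{-1}\ln(1/\delta)\rceil$ verifications.

*Proof.* For (i), draw $S$ independently of $R$. Then $2/3\le\Pr[R\cap S\ne\emptyset]\le\eta\,\mathbb E|R|$.

For (ii), we may assume that critical sets exist. By the minimax theorem, some probability distribution on $A$ gives every critical set mass greater than $\eta$. Verify the stated number of independent samples from it. ∎

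In the next lemma, and in the proof of Theorem 2(a), the metric is arbitrary. Define
$$\pi(\eta,\gamma)=\sup\Pr[\Delta(A,S)>\gamma],$$
where the supremum is over all $A\subseteq N$ and all $\eta$-thin random $S\subseteq N$. Since $\Delta(A,\emptyset)=0$, we have $\pi(\eta,\gamma)\le n\eta$.

**Lemma 6.** For all integers $r,t\ge1$ and all $\eta,\gamma>0$,
$$\pi(\eta,3\gamma)\le\frac{b_r(\gamma)}t+2\pi\big((et\eta)^{r+1},\gamma\big).$$

*Proof.* Fix $A$ and an $\eta$-thin $S$. Draw $m=rt$ independent copies $S_1,\dots,S_m$ of $S$. Let $O$ consist of the records lying in at least $r+1$ copies. Define $O_j$ in the same way, with $S_j$ omitted.

Both $O$ and $O_j$ are $\eta'$-thin for $\eta'=(et\eta)^{r+1}$, because $\binom m{r+1}\eta^{r+1}\le\eta'$. Moreover, $O_j$ is independent of $S_j$, and $S_j\cup O=S_j\cup O_j$.

Apply the triangle inequality to the values of $f$ at $A$, $A\setminus O$, $A\setminus(O\cup S_j)$ and $A\setminus S_j$. This gives
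$$\Delta(A,S_j)\le\Delta(A,O)+\Delta(A\setminus O,S_j)+\Delta(A\setminus S_j,O_j).$$
The first term exceeds $\gamma$ with probability at most $\pi(\eta',\gamma)$. So does the third, by conditioning on $S_j$.

The sets $(S_j\cap A)\setminus O$ have overlap at most $r$. Hence, in every outcome, the middle term exceeds $\gamma$ for at most $rb_r(\gamma)$ indices $j$. Take a union bound and average over $j$. ∎

**Proof of Theorem 2(a).** Put $\beta_k=\max\{1,b_r(\varepsilon/3^{k+1})\}$ and $t_k=\lceil4^{k+1}\beta_k\rceil\le5\cdot4^k\beta_k$. Define
$$\eta_0=\frac12\prod_{k\ge0}(et_k)^{-(r+1)^{-k}},\qquad \eta_{k+1}=(et_k\eta_k)^{r+1}.$$
The product is positive because $b_r\le n$. By induction,
$$\eta_K^{(r+1)^{-K}}=\eta_0\prod_{k<K}(et_k)^{(r+1)^{-k}}\le\frac12,$$
so $\eta_K\le2^{-2^K}$. Applying Lemma 6 a total of $K$ times gives
$$\pi(\eta_0,\varepsilon)\le\sum_{k<K}\frac{2^k\beta_k}{t_k}+2^Kn\eta_K\le\frac12+n2^{K-2^K}.$$
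Letting $K\to\infty$ shows that $\pi(\eta_0,\varepsilon)\le1/2$. Thus Lemma 5(ii) applies to every $A$ with $\eta=\eta_0$.

Finally, $\sum_k(r+1)^{-k}\le2$ and $\sum_kk(r+1)^{-k}\le2$. Therefore $1/\eta_0\le2(5e)^24^2\,\Pi<6000\,\Pi$. ∎

For the next two proofs, note that
$$\sum_{k\ge0}(r+1)^{-k}=1+\frac1r,\qquad\sum_{k\ge0}(k+1)(r+1)^{-k}\le4.\tag{3}$$

**Proof of Theorem 2(b).** For $r=1$, (3) gives $\Pi\le81^a(C\varepsilon^{-a})^2$. The converse direction of the equivalence follows from $b_f\le\frac32Q_f$. ∎

**Proof of Theorem 1(a).** Applying (2) to $O=\emptyset$ and $r$ copies of $S$ gives $g(S)\le W$. If $\Lambda\le1$, there is therefore no critical set for $N$, and no verification is needed.

Suppose $\Lambda>1$. Consider $F(A)=g(N\setminus A)/f(N)$, with the usual metric on $\mathbb R$. By (2), this function satisfies $b_r(\gamma)\le W/(\gamma f(N))$. By (3), its product $\Pi$ is at most $81\Lambda^{1+1/r}$. Furthermore,
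$$d\big(f(N),f(N\setminus S)\big)\le g(S)/f(N)=|F(N)-F(N\setminus S)|.$$
So the scheme that Theorem 2(a) gives for $F$ at $N$ is also a scheme for $f$. ∎

**Proof of Corollary 4.** We use the same reduction from unique disjointness as [KLMY]. In that problem, the players hold $Y,Z\subseteq[m]$ with $|Y\cap Z|\le1$ and must decide whether the sets intersect. Its randomized communication complexity is $\Omega(m)$ [Raz].

Let $S_1,\dots,S_m$ be disjoint and $\varepsilon$-critical for $A$. The players form
$$A_1=A\setminus\bigcup_{j\in Y}S_j,\qquad A_2=A\setminus\bigcup_{j\in Z}S_j.$$
The union is $A$ if $Y\cap Z=\emptyset$, and is $A\setminus S_j$ if $Y\cap Z=\{j\}$. An estimate within distance $\varepsilon/2$ distinguishes these cases. Thus $b_f(\varepsilon)=O(2^aC\varepsilon^{-a})$, and Theorem 2(b) applies. ∎

## 3. Matching lower bounds

### The construction

Fix integers $\ell>s\ge1$ and $0<p<1$. Let $\mu$ be the product measure on $\{0,1\}^\ell$ in which each coordinate is $1$ with probability $p$. An *up-set* is a subset of the cube closed under changing zeros to ones. Harris's inequality [Har] states that up-sets satisfy
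$$\mu(V_1\cap\dots\cap V_k)\ge\prod_i\mu(V_i).$$

The set of records is
$$X=\{x\in\{0,1\}^\ell:x\text{ has at most }s\text{ ones}\}.$$
For $O\subseteq X$, define
$$U(O)=\{x\in\{0,1\}^\ell:\text{every }y\in X\text{ with }y\ge x\text{ lies in }O\},\qquad \nu(O)=\mu(U(O)).$$
Each $U(O)$ is an up-set, and $U(O\cap O')=U(O)\cap U(O')$. In particular, $\nu$ is monotone. Also, $U(\emptyset)$ is the complement of $X$, so $\nu$ is positive.

Let $D_j=\{x\in X:x_j=1\}$. For $s=2$, these are essentially the stars used in [GSS]. Since $U(D_j)$ contains every $x$ with $x_j=1$,
$$\nu(D_j)\ge p.$$
Each record belongs to at most $s$ of the sets $D_1,\dots,D_\ell$.

By *standard parameters* we mean a fixed $p<1/2$, a sufficiently large $\ell$, and $s=\lfloor2p\ell\rfloor$. With these parameters, a uniformly chosen $D_j$ is $2p$-thin. The Chernoff bound also gives
$$\nu(\emptyset)\le e^{-p\ell/3}.\tag{4}$$

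**Lemma 7.** Let $\alpha=r/(r+1)$ and $h=\nu^\alpha$. For every $O\subseteq X$ and every list $(S_j)$ of subsets of $X$ with overlap at most $r$,
$$\sum_j\big(h(O\cup S_j)-h(O)\big)\le7r.$$

*Proof.* Write $u=\nu(O)$, $\tau=u^{1/(r+1)}$, $U_j=U(O\cup S_j)$ and $P_j=U_j\setminus U(O)$. For a set $J$ of indices, let $P_J=\bigcup_{j\in J}P_j$.

Any $r+1$ of the sets $O\cup S_j$ intersect in $O$. Hence any $r+1$ of the $U_j$ intersect in $U(O)$, and the $P_j$ have overlap at most $r$.

*Claim: there are no $r+1$ pairwise disjoint index sets $J$ with $\mu(P_J)>\tau$.* Otherwise, the corresponding up-sets $\bigcup_{j\in J}U_j$ would each have measure greater than $\tau$, and their intersection would lie in $U(O)$. Harris's inequality would give $u>\tau^{r+1}=u$.

In particular, at most $r$ indices have $\mu(P_j)>\tau$. They contribute at most $r$ to the sum in the lemma. Call the other indices *light*. We show that
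$$\sum_{j\text{ light}}\mu(P_j)\le6r\tau.\tag{5}$$

Call a set $J$ of light indices *economical* if $\sum_{j\in J}\mu(P_j)\le2\mu(P_J)$. Choose a maximal collection of pairwise disjoint economical sets with $\tau<\mu(P_J)\le2\tau$. By the claim, it has at most $r$ members. Their indices contribute at most $4r\tau$ to (5).

Among the remaining light indices, choose an inclusion-maximal economical set $J$ with $\mu(P_J)\le\tau$. The empty set qualifies, so such a set exists. Every remaining light index $j$ satisfies
$$\mu(P_j\cap P_J)\ge\mu(P_j)/2.$$
This is clear for $j\in J$. If it failed for some $j\notin J$, then $J\cup\{j\}$ would be economical, and its union would have measure at most $2\tau$. That contradicts the maximality of $J$ if the measure is at most $\tau$, and the maximality of the collection otherwise.

The remaining light indices therefore contribute at most $2\sum_j\mu(P_j\cap P_J)\le2r\tau$. This proves (5).

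By concavity,
$$h(O\cup S_j)-h(O)=(u+\mu(P_j))^\alpha-u^\alpha\le u^{\alpha-1}\mu(P_j)=\mu(P_j)/\tau.$$
So the light indices contribute at most $6r$ to the sum in the lemma. ∎

Since $\alpha\ge1/2$, we also have
$$\nu(\emptyset)\le p/4\quad\Longrightarrow\quad h(D_j)-h(\emptyset)\ge p^\alpha/2.\tag{6}$$

### Proof of Theorem 1(b)

Put $W=\varepsilon\Lambda$. Use standard parameters with $p=(56/\Lambda)^{1+1/r}<1/2$ and $\nu(\emptyset)\le p/4$. By (6), $h(D_j)-h(\emptyset)\ge28/\Lambda$.

Let $N$ consist of $K$ disjoint copies of $X$, called layers. Write $S^k$ for the part of $S$ in layer $k$, and set
$$g(S)=\frac W{7K}\sum_{k=1}^K\big(h(S^k)-h(\emptyset)\big),\qquad f(A)=\max\{0,1-g(N\setminus A)\}.$$
Then $f$ is monotone, $f(N)=1$, and $\Delta(N,S)=\min\{1,g(S)\}$. By Lemma 7, $g$ is an $(r,W)$-majorant.

Choose the layers of a random set $S$ independently. Each is empty with probability $1/2$, and otherwise equals a uniformly chosen $D_j$. If more than $K/4$ layers are nonempty, then $g(S)>\varepsilon$, so $S$ is critical. Take $K$ large enough that this fails with probability at most $\delta$. Every $(\varepsilon,\delta)$-scheme then misses $S$ with probability at most $2\delta$.

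On the other hand, fix a set $R$ with $q_k$ records in layer $k$. It misses $S^k$ with probability at least
$$1-\tfrac12\min\{1,2pq_k\}\ge2^{-2pq_k}.$$
It therefore misses $S$ with probability at least $2^{-2p|R|}$. For random $R$, Jensen's inequality gives $2\delta\ge2^{-2p\mathbb E|R|}$. Hence
$$\mathbb E|R|\ge\frac1{2p}\log_2\frac1{2\delta}\ge\frac{\Lambda^{1+1/r}}{2\cdot56^2}\log_2\frac1{2\delta}.$$
Since $\delta\le1/3$, this is the claimed bound. ∎

### Proof of Theorem 1(c)

Take $N=X$, with $s=2r$, $p=\ell^{-1-1/s}$ and $\ell$ large. Let $f(A)=2-h(X\setminus A)$. By Lemma 7, $h-h(\emptyset)$ is an $(r,7)$-majorant. Also,
$$\nu(\emptyset)\le\binom\ell{s+1}p^{s+1}\le\frac{(\ell p)^{s+1}}6=\frac p6 .$$
Suppose that weights $w_i$ satisfy (1). Sum (1) over $D_1,\dots,D_\ell$ and use (6) to get
$$2r\sum_iw_i\ge\frac{\ell p^\alpha}2=\frac{\ell^{1/(2r+2)}}2.$$
The result follows from $n=|X|\le\ell^{2r}$. ∎

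### Proof of Theorem 2(c)

Use standard parameters with $p=(4\varepsilon_0)^{2a}$ and $\nu(\emptyset)\le\varepsilon_0^{2a}$. Let
$$f(A)=2-\nu(X\setminus A)^{1/(2a)}.$$
Since $1\le f\le2$, the value $\Delta(A,S)$ lies between half of $f(A)-f(A\setminus S)$ and that difference itself.

For $y\ge x\ge0$ and $a\ge1$, we have $y^a-x^a\ge(y-x)^a$. Thus, with $O=X\setminus A$, every set $S$ that is $\varepsilon$-critical for $A$ satisfies
$$\sqrt{\nu(O\cup S)}-\sqrt{\nu(O)}>\varepsilon^a.$$
Lemma 7 with $r=1$ gives $b_f(\varepsilon)\le7\varepsilon^{-a}$.

Finally, $\Delta(X,D_j)\ge(4\varepsilon_0-\varepsilon_0)/2>\varepsilon_0$ for every $j$. Lemma 5(i) gives $Q_f(\varepsilon_0)\ge1/(3p)$. ∎

## 4. The log log threshold

Monotonicity lets us drop one of the two recursive terms in Lemma 6.

**Lemma 8.** Let $f$ be monotone and let $2^{2^K}>n$. Suppose that $\gamma_0,\dots,\gamma_{K-1}>0$ have sum at most $\varepsilon$, and that $B_k\ge\max\{1,b_f(\gamma_k)\}$. Then
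$$Q_f(\varepsilon)\le4P,\qquad\text{where }P=\prod_{k<K}B_k^{2^{-k}}.$$

*Proof.* Fix $A$. Suppose that an $\eta$-thin random $S\subseteq A$ always satisfies $\Delta(A,S)>\theta$. Draw $m=\lfloor B_k\rfloor+1$ independent copies $S_j$. Let $O$ consist of the records lying in at least two copies. Since $\binom m2\le B_k^2$, the set $O$ is $(B_k\eta)^2$-thin.

The sets $S_j\setminus O$ are disjoint and $m>b_f(\gamma_k)$. So, in every outcome, some $j$ has $\Delta(A\setminus O,S_j)\le\gamma_k$. The triangle inequality and monotonicity give
$$\Delta(A,O)\ge\Delta(A,O\cup S_j)-\gamma_k\ge\Delta(A,S_j)-\gamma_k>\theta-\gamma_k.$$

Now suppose that some $1/(2P)$-thin random set is always $\varepsilon$-critical for $A$. Apply this step for $k=0,\dots,K-1$. The result is a $2^{-2^K}$-thin set that always has $\Delta>0$. It is always nonempty, yet its expected size is at most $n2^{-2^K}<1$. This is a contradiction.

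Lemma 5(ii) therefore gives cost at most $\lceil2P\ln3\rceil\le4P$. ∎

Taking $\gamma_k=\varepsilon/K$ proves the upper bound in Theorem 3(c).

For parts (a) and (b), put $G=\log_2\log_2B$. Let $\lambda(t)$ be the Lebesgue measure of $\{\gamma\in(0,1):G(\gamma)>t\}$. Then $\lambda$ is nonincreasing, $0\le\lambda\le1$, and $\int_0^\infty\lambda(t)\,dt=I$. Since $G$ is nonincreasing,
$$\gamma>\lambda(t)\ \Longrightarrow\ G(\gamma)\le t,\qquad\qquad t\ge G(\gamma)\ \Longrightarrow\ \lambda(t)\le\gamma.\tag{7}$$

### Proof of Theorem 3(a)

Since $I<\infty$, the series $\sum_k\lambda(k/2)$ converges. Choose $k_0$ such that $\sum_{k\ge k_0}\lambda(k/2)\le\varepsilon/2$, and put
$$\gamma_k=\lambda\big((k+k_0)/2\big)+\varepsilon2^{-k-2}.$$
Then $\sum_k\gamma_k\le\varepsilon$. By (7), $\log_2B(\gamma_k)\le2^{(k+k_0)/2}$. Apply Lemma 8 with $B_k=B(\gamma_k)$. For every $K$,
$$\log_2P\le\sum_{k\ge0}2^{-k}2^{(k+k_0)/2}<\infty.$$
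This bound depends only on $B$ and $\varepsilon$. ∎

### Proof of Theorem 3(b)

Use the construction with standard parameters and $p\le1/8$. For $0<y\le1$, let
$$z(y)=\log_2\log_2\frac1{\min\{y,p\}}.$$
This function is continuous and nonincreasing, and $z(y^2)\le z(y)+1$. It is constant for $y\ge p$. For $y<p$,
$$|z'(y)|=\frac1{y\ln(1/y)\ln2}\le\frac1y.$$

Put $\omega(t)=\lambda(t+2)$ and define
$$f(A)=\exp\left(\int_{z(p)}^{z(\nu(X\setminus A))}\omega(t)\,dt\right).\tag{8}$$
This function is monotone, and $f(X\setminus D_j)=1$ for every $j$.

Let $S_1,\dots,S_m\subseteq A$ be disjoint, with $m\ge2$. Put $O=X\setminus A$ and $u=\nu(O)$. Choose $j$ to minimize $v=\nu(O\cup S_j)$.

The up-sets $U(O\cup S_i)$ intersect pairwise in $U(O)$. Harris's inequality gives $u\ge v^2$. Their parts outside $U(O)$ are disjoint, so $v-u\le1/m$. Consequently,
$$\Delta(A,S_j)\le\int_{z(v)}^{z(u)}\omega(t)\,dt,\qquad z(u)-z(v)\le\min\Big\{1,\frac1{mu}\Big\}.\tag{9}$$

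Fix $\gamma\in(0,1)$ and suppose $m>B(\gamma)$. There are two cases.

- If $v\le B(\gamma)^{-1/4}$, then $z(v)\ge G(\gamma)-2$. By (7), $\omega\le\gamma$ throughout the interval in (9). Hence $\Delta(A,S_j)\le\gamma$.
- If $v>B(\gamma)^{-1/4}$, then $u>B(\gamma)^{-1/2}$. Since $\omega\le1$, (9) gives $\Delta(A,S_j)\le1/(mu)\le B(\gamma)^{-1/2}\le\gamma$.

In either case, $S_j$ is not $\gamma$-critical. Thus $f\in\mathcal M_B$.

Now fix $p$ and let $\ell\to\infty$. By (4), $z(\nu(\emptyset))\to\infty$. Since $I=\infty$, it follows that $f(X)\to\infty$. For any $\varepsilon<1$ and large enough $\ell$, every $D_j$ is therefore $\varepsilon$-critical for $X$. Lemma 5(i) gives $Q_f(\varepsilon)\ge1/(3p)$, and $p$ can be arbitrarily small. ∎

### Sharpness in Theorem 3(c)

Use (8) with the constant function $\omega\equiv\gamma$, where $\gamma=2/\log_2\log_2n$ and $n=|X|$. The estimates (9) still hold. With $m=2$, they give $b_f(\gamma)\le1$.

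Since $n\le2^\ell$, we have $\gamma\ge2/\log_2\ell$. By (4), for large $\ell$,
$$\ln f(X)\ge\gamma\big(\log_2(p\ell/3)-z(p)\big)\ge1.$$
Thus $\Delta(X,D_j)\ge1-1/e>1/2$ for every $j$, and $Q_f(1/2)\ge1/(3p)$. Again, $p$ can be arbitrarily small. ∎

## 5. Scope

As in [GTZ], we count verifications and do not bound computation. The schemes are nonadaptive and use independent samples, but their sampling distributions come from the minimax theorem. Theorem 3 concerns monotone functions. For general functions, Theorem 2(a) gives a sufficient growth condition, and we have not determined the exact threshold.
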